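\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dn}{\operatorname{dn}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Rogers's hypergeometric formulas for lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rogers expressed four one-parameter families of lattice sums through
hypergeometric functions and Mahler measures. We give a short proof of all
four formulas. The two piecewise formulas become a single statement about
moving a point into a fundamental domain, and the formula with the longest
original proof follows from one value of Jacobi's function $\dn$.
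\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Rogers \cite[Theorem~4.6]{Ro}. That theorem grew out of conjectures of
Deninger \cite{De} and Boyd \cite{Bo}, which connect $L$-values of elliptic
curves with Mahler measures such as
\begin{equation}\label{mdef}
m(k):=\int_0^1\!\!\int_0^1\log\left|k+2\cos(2\pi s)+2\cos(2\pi t)\right|\dd s\,\dd t .
\end{equation}
When the cusp form of the curve is a product of four eta functions, the
$L$-value is a lattice sum of the following kind.

\begin{definition}
For $a,b,c,d>0$, let $F(a,b,c,d)$ be $(a+b+c+d)^2$ times
\[
\lim_{v\to\infty}\sum_{|n_i|\le v}
\frac{(-1)^{n_1+n_2+n_3+n_4}}
{\left(a(6n_1+1)^2+b(6n_2+1)^2+c(6n_3+1)^2+d(6n_4+1)^2\right)^2}.
\]
\end{definition}

Rogers evaluated $F(1,1,1,x^2)$, along with three double sums
$F_{(1,2)}(x)$, $F_{(1,4)}(x)$ and $F_{(2,2)}(x)$. His argument has three
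stages. A Mellin transform, a theta involution and a Bessel-type integral
first turn each sum into a $q$-series. The $q$-series are then written as
integrals of theta products. This stage uses a product formula coming from
the Weierstrass $\wp$-function, an eta function identity of level six, and,
for $F_{(2,2)}$, a long chain of theta function identities. Lastly, solutions
of two hypergeometric equations are continued along rays in the $q$-disk. The
points where the rays meet branch cuts are given there without proof, and the
connection coefficients were found numerically. The method was used again in
\cite{RY}, and we know of no other proof of the whole theorem.

Each stage can be shortened. The first needs only the partial fraction
expansion of $\pi^2/\sin^2\pi w$. In the second, the factorization
$\chi_{12}=\chi_{-3}\chi_{-4}$ identifies the series for $F(1,1,1,x^2)$ and
$F_{(1,4)}(x)$ at once, and shows that they differ only by an exchange of the
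numbers $3$ and $4$. The series for $F_{(2,2)}(x)$ is summed by the
differential equation of $\dn$. In the third stage we never continue a
hypergeometric function across a cut. Instead we move the modular variable
into a fundamental domain, and the break points come from inequalities which
are linear in $x^2$.

Several ingredients are borrowed. The use of integrals of weight-three
Eisenstein series on fundamental domains for $\Gamma_0(3)$ and $\Gamma_0(4)$
is due to Rodriguez-Villegas \cite{RV} (see also \cite{TG} and \cite{ST}),
and our treatment of $F_{(1,2)}$ is essentially his. Writing a character as
the imaginary part of a root of unity is a device used for $F_{(1,4)}$ in
\cite{Ro}, and in weight two by Rogers and Zudilin \cite{RZ}. Proposition
\ref{laws} is a period relation of the usual kind for Eichler integrals.
Jacobi's elliptic functions were applied to other double sums by Berndt, Lamb
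and Rogers \cite{BLR}.

Section \ref{sec:statement} states the theorem, and Section
\ref{sec:classical} lists the classical facts that we assume. The proof is in
Section \ref{sec:proof}, and it relies on no result of \cite{Ro}. In Section
\ref{sec:end} the same argument yields an evaluation of $F(1,1,1,5)$ which
was left as a conjecture in \cite{Ro}.

\section{Summary of Rogers's formulas}\label{sec:statement}

\begin{definition}
For $x>0$, put
\begin{align*}
F_{(1,2)}(x)&:=\sum_{n\in\mathbb Z,\ k\ge0}
\frac{(-1)^{n+k}(2k+1)}{\left((2k+1)^2+x^2(2n)^2\right)^2},\\
F_{(1,4)}(x)&:=25\sum_{n,k\in\mathbb Z}
\frac{(-1)^n(3k+1)}{\left(4(3k+1)^2+x^2(6n+1)^2\right)^2},\\
F_{(2,2)}(x)&:=9\sum_{n,k\ge0}
\frac{(-1)^{n(n+1)/2+k}(2k+1)}{\left(2(2k+1)^2+x^2(2n+1)^2\right)^2}.
\end{align*}
\end{definition}

These series converge absolutely. With $\omega=e^{2\pi i/3}$, we write
\begin{align*}
\varphi(q)&:=\sum_{n\in\mathbb Z}q^{n^2},&
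f(-q)&:=\prod_{n\ge1}(1-q^n),\\
a(q)&:=\sum_{m,n\in\mathbb Z}q^{m^2+mn+n^2},&
b(q)&:=\sum_{m,n\in\mathbb Z}\omega^{m-n}q^{m^2+mn+n^2}.
\end{align*}
Hypergeometric functions take their principal values, with a cut along
$[1,\infty)$, and integrals are taken along line segments. Let
\[
h_3(t):={_2F_1}\left(\tfrac13,\tfrac23;1;t\right),\qquad
h_4(t):={_2F_1}\left(\tfrac12,\tfrac12;1;t\right),
\]
\[
n_2(t):=\Im\int_t^1\frac{h_3(1-u)}{u}\,\dd u,\qquad
m_2(t):=\Im\int_t^1\frac{h_4(1-u)}{u}\,\dd u,
\]
\[
\tilde n(k):=\Re\left(\log k-\frac{2}{k^3}\,
{_4F_3}\left(1,1,\tfrac43,\tfrac53;2,2,2;\frac{27}{k^3}\right)\right).
\]

\begin{theorem}[Rogers]\label{main}
Let $x>0$. If $q=e^{-\pi x/\sqrt{12}}$ and $k=3a(iq)/b(iq)$, then
\begin{equation}\label{A}
\frac{648x}{\pi^2}\frac{F(1,1,1,x^2)}{(3+x^2)^2}=
\begin{cases}
3\tilde n(k)+\frac{4}{\sqrt3}\,n_2(27/k^3)&\text{if }x^2<\frac15,\\[3pt]
3\tilde n(k)+\frac{1}{\sqrt3}\,n_2(27/k^3)&\text{if }\frac15<x^2<5,\\[3pt]
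\frac{1}{\sqrt3}\,n_2(27/k^3)&\text{if }x^2>5.
\end{cases}
\end{equation}
If $q=e^{-\pi x}$, then
\begin{equation}\label{B}
\frac{16x}{\pi^2}F_{(1,2)}(x)=m\left(\frac{if^4(-q)}{\sqrt q\,f^4(-q^4)}\right).
\end{equation}
If $q=e^{-\pi x/3}$ and $k=4\varphi^2(\omega q)/\varphi^2(-\omega q)$, then
\begin{equation}\label{C}
\frac{144x}{25\pi^2}F_{(1,4)}(x)=
\begin{cases}
m(k)-\frac34\,m_2(16/k^2)&\text{if }x^2<\frac12,\\[3pt]
m(k)+\frac14\,m_2(16/k^2)&\text{if }\frac12<x^2<2,\\[3pt]
\frac14\,m_2(16/k^2)&\text{if }x^2>2.
\end{cases}
\end{equation}
If $q=e^{-\pi x/\sqrt8}$, then
\begin{equation}\label{D}
\frac{256x}{9\pi^2}F_{(2,2)}(x)=
\int_{\varphi^2(-q^2)/\varphi^2(q^2)}^{1}
\frac{3u-1}{\sqrt{u(1-u)}}\,h_4(1-u^2)\,\dd u .
\end{equation}
\end{theorem}

\section{Summary of classical results}\label{sec:classical}

We write $\chi_d$ for the Kronecker symbol $\left(\frac d\cdot\right)$. Let
$N\in\{3,4\}$. For both values of $N$ we have
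\begin{equation}\label{sine}
\sin(2\pi k/N)=\tfrac12\sqrt N\,\chi_{-N}(k)\qquad(k\in\mathbb Z).
\end{equation}
For $\tau$ in the upper half-plane, set $Q=e^{2\pi i\tau}$ and
$\tau^*=-1/(N\tau)$. Define a constant $C$ and functions $z$, $\beta$ and
$\alpha=1-\beta$ of $\tau$ by the following table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
N&C&z&\beta\\ \hline
3&27&a(Q)&b^3(Q)/a^3(Q)\\
4&16&\varphi^2(Q)&\varphi^4(-Q)/\varphi^4(Q)\\ \hline
\end{array}
\]
We will use the basic formulas of Jacobi's theory and of its cubic analogue
(see \cite[Chapters 16, 17]{Be3}, \cite[Chapter 33]{Be5} and \cite{Co}).
These are the product formula, the involution, and the inversion and
differentiation formulas:
\begin{gather}
\alpha/\beta=CQ\left(f(-Q^N)/f(-Q)\right)^{24/(N-1)},\label{product}\\
z(\tau^*)=-i\sqrt N\,\tau z(\tau),\qquad\alpha(\tau^*)=\beta(\tau),\label{fricke}\\
z=h_N(\alpha)\quad\text{when }\Re\tau=0,\label{inversion}\\
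\dd\alpha=2\pi i\,\alpha\beta z^2\,\dd\tau,\label{derivative}
\end{gather}
together with the Eisenstein series
\begin{align}
\alpha z^3&=C\sum_{k,n\ge1}\chi_{-N}(n)k^2Q^{kn}&&(N=3,4),\label{eis1}\\
\beta z^3&=1-4\sum_{k,n\ge1}\chi_{-4}(k)k^2Q^{kn}&&(N=4).\label{eis2}
\end{align}
(The last two are identities in $M_3(\Gamma_0(N),\chi_{-N})$, where a form is
determined by its coefficients of $Q^0$ and $Q^1$.) The function $\alpha$ is
a Hauptmodul for $\Gamma_0(N)$. It is therefore invariant under that group,
and injective on
\[
\mathcal D:=\left\{\tau:\ |\Re\tau|<\tfrac12,\ |\Re\tau^*|<\tfrac12\right\}
=\left\{\tau:\ |\Re\tau|<\tfrac12,\ |N\tau\pm1|>1\right\},
\]
the interior of the usual fundamental domain.

We also need three facts about $\dn$ \cite[\S\S22.5, 22.11, 22.13]{DLMF}.
Take $N=4$ and $0<Q<1$. The function $\dn$ with nome $Q=e^{-\pi K'/K}$ has
complementary modulus $u=\sqrt\beta$ and quarter period $K=\pi z/2$. It
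satisfies
\begin{gather}
\dn v=\frac{\pi}{2K}+\frac{2\pi}{K}\sum_{k\ge1}
\frac{Q^k\cos(k\pi v/K)}{1+Q^{2k}}\qquad(|\Im v|<K'),\label{dnseries}\\
\dn''v=(1+u^2)\dn v-2\dn^3v,\label{dnode}\\
\dn\frac{K-iK'}{2}=\sqrt{\frac u2}\left(\sqrt{1+u}+i\sqrt{1-u}\right).\label{dnvalue}
\end{gather}

\section{Proofs of the formulas for $F(1,1,1,x^2)$, $F_{(1,2)}(x)$,
$F_{(1,4)}(x)$, and $F_{(2,2)}(x)$}\label{sec:proof}

We begin by reducing the lattice sums to $q$-series. For a bounded sequence
$\lambda$ and $0<q<1$, put
\[
S_N(\lambda;q):=\sum_{k,n\ge1}\chi_{-N}(k)\lambda(n)\frac kn\,q^{kn}.
\]

\begin{proposition}\label{qseries}
With $q$ as in each part of Theorem \ref{main}, the left-hand sides of
\eqref{A}, \eqref{B}, \eqref{C} and \eqref{D} are respectively
\[
9\sqrt3\,S_4(\chi_{12};q),\quad
\frac{\pi x}{2}+2S_4((-1)^n;q),\quad
2\sqrt3\,S_3(\chi_{12};q),\quad
8\sqrt2\,S_4(\chi_8;q).
\]
\end{proposition}

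\begin{proof}
Let $y>0$, and put $w=(1+iy)/N$ in
\[
\sum_{j\in\mathbb Z}\frac1{(w+j)^2}=\frac{\pi^2}{\sin^2\pi w}
=-4\pi^2\sum_{k\ge1}ke^{2\pi ikw}.
\]
By \eqref{sine}, the imaginary parts give
\[
\sum_{k\ge1}\frac{\chi_{-N}(k)k}{(k^2+y^2)^2}
=\frac{\pi^2}{N^{3/2}y}\sum_{k\ge1}\chi_{-N}(k)ke^{-2\pi ky/N}.
\]
Replacing $y$ by $ny$ and summing against $\lambda(n)$, we obtain
\begin{equation}\label{T}
T_N(\lambda;y):=\sum_{k,n\ge1}\frac{\chi_{-N}(k)\lambda(n)k}{(k^2+n^2y^2)^2}
=\frac{\pi^2}{N^{3/2}y}\,S_N\left(\lambda;e^{-2\pi y/N}\right).
\end{equation}
The proposition follows from \eqref{T} and the four identities
\begin{align*}
\frac{F(1,1,1,x^2)}{(3+x^2)^2}&=\frac19\,T_4\Bigl(\chi_{12};\frac x{\sqrt3}\Bigr),&
F_{(1,2)}(x)&=\frac{\pi^3}{32}+2T_4((-1)^n;2x),\\
F_{(1,4)}(x)&=\frac{25}{16}\,T_3\Bigl(\chi_{12};\frac x2\Bigr),&
F_{(2,2)}(x)&=\frac94\,T_4\Bigl(\chi_8;\frac x{\sqrt2}\Bigr).
\end{align*}
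The last three restate the definitions, since
$\sum_{k\ge1}\chi_{-4}(k)k^{-3}=\pi^3/32$. For the first, let
\[
\theta_v(t)=\sum_{|n|\le v}(-1)^ne^{-(6n+1)^2t}
=\sum_{n=1}^{6v+1}\chi_{12}(n)e^{-n^2t}.
\]
The sum over the cube $|n_i|\le v$ is
$\int_0^\infty t\,\theta_v(t)^3\theta_v(x^2t)\,\dd t$. The partial sums of
$\chi_{12}$ lie in $\{0,\pm1\}$, so $|\theta_v(t)|\le e^{-t}$ by partial
summation, and we may let $v\to\infty$ under the integral sign. The series of
Euler and Jacobi for $\eta$ and $\eta^3$ give
$\theta_\infty(t)^3=\sum_{k\ge1}\chi_{-4}(k)ke^{-3k^2t}$. Now integrate term
by term, which is allowed because $T_4$ converges absolutely.
\end{proof}

Three of these $q$-series are values of the following functions.

\begin{definition}
Let $G$ and $H$ be the holomorphic functions on the upper half-plane with
\[
\dd G=2\pi i\,\alpha z^3\,\dd\tau,\qquad\dd H=-2\pi i\,\beta z^3\,\dd\tau,
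\]
normalized so that $G(\tau)$ and $H(\tau)+2\pi i\tau$ are power series in $Q$
without constant term. Put
\[
U(\tau):=\Im G(\tau),\qquad V(\tau):=\Re H(\tau^*).
\]
\end{definition}

To treat both levels together, write $\nu_3=n_2$, $\nu_4=m_2$, and
\[
\mu_N(t):=\log\left|\frac Ct\right|-\Re\int_0^t\frac{h_N(u)-1}{u}\,\dd u
\qquad(t\ne0,\ t\notin[1,\infty)).
\]
Wherever the left-hand sides are defined, we have
\begin{equation}\label{mu}
\mu_3(27/k^3)=3\tilde n(k),\qquad\mu_4(16/k^2)=2m(k).
\end{equation}
The first equation comes from integrating the series for $h_3$. The second is
due to Rodriguez-Villegas \cite{RV}. Both of its sides are harmonic on
$\mathbb C\setminus[-4,4]$, and for $|k|>4$, expanding the logarithm in
\eqref{mdef} shows that both equal
$2\log|k|-\Re\sum_{j\ge1}\binom{2j}{j}^2k^{-2j}/j$.

The next proposition evaluates $U$ and $V$ on $\mathcal D$, and the one after
it shows how they change when $\tau$ is moved into $\mathcal D$.

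\begin{proposition}\label{values}
If $\tau\in\mathcal D$, then $\alpha$ and $\beta$ are finite and lie outside
$(-\infty,0]\cup[1,\infty)$, and
\[
U=\nu_N(\beta),\qquad\Re H=\mu_N(\alpha),\qquad V=\mu_N(\beta).
\]
\end{proposition}

\begin{proof}
The reflection $\tau\mapsto-\bar\tau$ preserves $\mathcal D$ and conjugates
$\alpha$. If $\alpha(\tau)\in\mathbb R\cup\{\infty\}$, then injectivity
forces $\Re\tau=0$, and then $0<\alpha<1$ by \eqref{product}. This proves the
first assertion. Hence $h_N(\alpha)$ is holomorphic on the connected set
$\mathcal D$, and $z=h_N(\alpha)$ holds throughout $\mathcal D$ by
\eqref{inversion}. Equation \eqref{derivative} now gives
\[
\dd G=-h_N(1-\beta)\frac{\dd\beta}{\beta},\qquad
\dd H=-h_N(\alpha)\frac{\dd\alpha}{\alpha}.
\]
Thus $U-\nu_N(\beta)$ and $\Re H-\mu_N(\alpha)$ are constant. Both tend to
zero as $\tau\to i\infty$, because $\alpha\sim CQ$. Finally,
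$\tau^*\in\mathcal D$ and $\alpha(\tau^*)=\beta(\tau)$, which gives the
formula for $V$.
\end{proof}

\begin{proposition}\label{laws}
Let $\tau$ be any point of the upper half-plane, and let
$\tau'=\tau/(1-N\tau)$. Then
\begin{align}
U(\tau\pm1)&=U(\tau),&V(\tau\pm1)&=V(\tau)\pm\sqrt N\,U(\tau),\label{law1}\\
V(\tau)&=V(\tau'),&U(\tau)&=U(\tau')+\sqrt N\,V(\tau').\label{law2}
\end{align}
\end{proposition}

\begin{proof}
The equations on the left hold because $G$ and $\Re H$ have period $1$, and
$(\tau')^*=\tau^*+1$. By \eqref{fricke} and $\dd\tau^*=\dd\tau/(N\tau^2)$,
\[
\dd\bigl(H(\tau^*)\bigr)=-i\sqrt N\,\tau\,\dd G(\tau),\qquad
\dd\bigl(G(\tau^*)\bigr)=-i\sqrt N\,\tau\,\dd H(\tau).
\]
Integrate from $\tau$ to $\tau+1$. Since
$\int_\tau^{\tau+1}s\,\dd(e^{2\pi ins})=e^{2\pi in\tau}$ for $n\ge1$, we find
\begin{align*}
H((\tau+1)^*)-H(\tau^*)&=-i\sqrt N\,G(\tau),\\
G((\tau+1)^*)-G(\tau^*)&=-i\sqrt N\,(H(\tau)-\pi i).
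\end{align*}
The real part of the first line gives \eqref{law1}. The imaginary part of the
second, with $\tau^*$ in place of $\tau$, gives \eqref{law2}.
\end{proof}

We can now prove the four parts of Theorem \ref{main}.

\begin{proof}[Proof of \eqref{A} and \eqref{C}]
Take $(N,M)=(3,4)$ for \eqref{A}, and $(N,M)=(4,3)$ for \eqref{C}. Put
$\varepsilon=M-N=\pm1$, so that $1+\varepsilon N=\varepsilon M$, and let
\[
\tau_0=\frac{1+ix/\sqrt N}{M}.
\]
At $\tau_0$ we have $Q=e^{2\pi i/M}q$, and $\beta$ equals $27/k^3$ or
$16/k^2$ respectively. Since
$\chi_{-N}(n)\chi_{-M}(jn)=\chi_{-M}(j)\chi_{12}(n)$, equations \eqref{eis1}
and \eqref{sine} give
\[
U(\tau_0)=C\sum_{j,n\ge1}\chi_{-N}(n)\frac jn\,q^{jn}\sin\frac{2\pi jn}{M}
=\frac{C\sqrt M}{2}\,S_M(\chi_{12};q).
\]
By Proposition \ref{qseries}, the left-hand side of \eqref{A} is therefore
$U(\tau_0)/\sqrt3$, and that of \eqref{C} is $U(\tau_0)/4$.

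The points
\[
\tau_1=\frac{\tau_0}{1-N\tau_0}=\frac{1+ix/\sqrt N}{\varepsilon-i\sqrt N\,x},
\qquad
\tau_2=\tau_1-\varepsilon=\frac{iMx/\sqrt N}{1-i\varepsilon\sqrt N\,x}
\]
are $\Gamma_0(N)$-equivalent to $\tau_0$, so $\beta$ has the same value at
all three. Let $\kappa=2M-N$, which is $5$ when $N=3$ and $2$ when $N=4$.
Taking real parts shows which point lies in $\mathcal D$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|}
\hline
\tau&\Re\tau&\Re\tau^*&\tau\in\mathcal D\text{ when}\\ \hline
\tau_0&\frac1M&-\frac{M}{N+x^2}&x^2>\kappa\\
\tau_1&\frac{\varepsilon-x^2}{1+Nx^2}&\frac{x^2-\varepsilon}{N+x^2}&1/\kappa<x^2<\kappa\\
\tau_2&-\frac{\varepsilon Mx^2}{1+Nx^2}&\frac{\varepsilon}{M}&x^2<1/\kappa\\ \hline
\end{array}
\]
By Proposition \ref{laws},
\[
U(\tau_0)=U(\tau_1)+\sqrt N\,V(\tau_1)
=(1+\varepsilon N)\,U(\tau_2)+\sqrt N\,V(\tau_2).
\]
Applying Proposition \ref{values} at the point in $\mathcal D$, we conclude
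that
\[
U(\tau_0)=
\begin{cases}
\sqrt N\,\mu_N(\beta)+\varepsilon M\,\nu_N(\beta)&\text{if }x^2<1/\kappa,\\
\sqrt N\,\mu_N(\beta)+\nu_N(\beta)&\text{if }1/\kappa<x^2<\kappa,\\
\nu_N(\beta)&\text{if }x^2>\kappa.
\end{cases}
\]
In view of \eqref{mu}, this is \eqref{A} when $N=3$, and \eqref{C} when $N=4$.
\end{proof}

\begin{proof}[Proof of \eqref{B}]
Take $N=4$ and $\tau=(1+ix)/2$, so that $Q=-q$. By \eqref{eis2},
\[
\Re H(\tau)=\pi x+4S_4((-1)^n;q),
\]
which is twice the left-hand side of \eqref{B}. Equation \eqref{product},
applied at $Q=q$, shows that
\[
\alpha(\tau)=1-\frac{\varphi^4(q)}{\varphi^4(-q)}
=-16q\,\frac{f^8(-q^4)}{f^8(-q)}<0 .
\]
The point $\tau$ is on the boundary of $\mathcal D$, and $\mu_4$ is
continuous at negative arguments. Hence $\Re H(\tau)=\mu_4(\alpha(\tau))$ by
Proposition \ref{values}, and \eqref{mu} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{D}]
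Take $N=4$ and $Q=q^2$, so that $u=\sqrt\beta=\varphi^2(-q^2)/\varphi^2(q^2)$.
Write $S=S_4(\chi_8;q)$ and $v_0=(K-iK')/2$. Since $e^{\pi iv_0/K}=i/q$, we
have
\[
\Im\cos(k\pi v_0/K)=\tfrac12\chi_{-4}(k)\left(q^{-k}-q^k\right).
\]
Use $\sum_{n\ge1}\chi_8(n)t^n=(t-t^3)/(1+t^4)$, and compare with the second
derivative of \eqref{dnseries}, to obtain
\[
q\frac{\dd S}{\dd q}=\sum_{k\ge1}\chi_{-4}(k)k^2\,\frac{q^k-q^{3k}}{1+q^{4k}}
=-\frac{z^3}{8}\Im\dn''v_0 .
\]
By \eqref{dnvalue}, $\Im\dn v_0=\sqrt{u(1-u)/2}$ and
$\Im\dn^3v_0=u(1+2u)\Im\dn v_0$. Therefore \eqref{dnode} gives
\[
8\sqrt2\,q\frac{\dd S}{\dd q}=z^3(3u-1)(1+u)\sqrt{u(1-u)}.
\]
Equations \eqref{derivative} and \eqref{inversion} read
$q\,\dd u/\dd q=-u(1-u^2)z^2$ and $z=h_4(1-u^2)$. Consequently
\[
8\sqrt2\,\dd S=-\frac{3u-1}{\sqrt{u(1-u)}}\,h_4(1-u^2)\,\dd u .
\]
Integrate from $q=0$, where $S=0$ and $u=1$, and apply Proposition
\ref{qseries}. This proves \eqref{D}, and completes the proof of Theorem
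\ref{main}.
\end{proof}

\section{A formula for $F(1,1,1,5)$, and conclusion}\label{sec:end}

Propositions \ref{qseries} and \ref{laws} remain valid at the break points
which Theorem \ref{main} omits. We close by using them at $x=\sqrt5$, where
Rogers conjectured the following evaluation \cite[Section 5]{Ro}. Here $n(k)$
is the Mahler measure of $X^3+Y^3+1-kXY$, which equals $\tilde n(k)$ for
$|k|>3$ \cite{RV}.

\begin{corollary}
If $\phi=(1+\sqrt5)/2$, then
\[
F(1,1,1,5)=\frac{4\pi^2}{27\sqrt5}\,n\left(-3\sqrt[3]{\phi}\right).
\]
\end{corollary}

\begin{proof}
Take $N=3$ and $x=\sqrt5$ in the proof of \eqref{A}. Then
$\tau_0^*=-\frac12+\frac{i\sqrt{15}}{6}$, so $\tau_1=-\bar\tau_0$ and
$U(\tau_1)=-U(\tau_0)$. By \eqref{law2},
\[
\frac{648\sqrt5}{64\pi^2}F(1,1,1,5)=\frac{U(\tau_0)}{\sqrt3}=\frac{V(\tau_0)}{2}.
\]
At $\tau_0^*$ we have $-\frac1{27}<Q<0$, and hence $0<f(-Q^3)/f(-Q)<1$.
Equations \eqref{product} and \eqref{fricke} give
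$-1<\beta(\tau_0)/\alpha(\tau_0)<0$, that is, $\alpha(\tau_0)>1$. Since
$-1/\tau_0=(-3+i\sqrt{15})/2$, the classical expression for $j$ in terms of
$\alpha$ and the singular modulus of discriminant $-15$ show that at $\tau_0$
\[
\frac{27(1+8\alpha)^3}{\alpha(1-\alpha)^3}
=j\left(\frac{1+i\sqrt{15}}{2}\right)=-\frac{191025+85995\sqrt5}{2}.
\]
The left-hand side increases strictly for $\alpha>1$, and $\alpha=\phi$ is a
solution. Thus $\beta(\tau_0)=-1/\phi$. As $\tau_0$ is on the boundary of
$\mathcal D$, Proposition \ref{values} and continuity give
$V(\tau_0)=\mu_3(-1/\phi)=3n(-3\sqrt[3]{\phi})$.
\end{proof}

\end{document}
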